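\documentclass[11pt]{amsproc}
\usepackage[margin=1in]{geometry}
\usepackage{amsmath,amsthm,amssymb}
\usepackage[colorlinks=true,citecolor=blue,linkcolor=blue,urlcolor=blue]{hyperref}

\numberwithin{equation}{section}
\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{proposition}[theorem]{Proposition}

\newcommand{\F}{\mathbb F}
\newcommand{\C}{\mathbb C}
\newcommand{\E}{\mathbb E}
\newcommand{\Rcal}{\mathcal R}
\newcommand{\Hcal}{\mathcal H}
\newcommand{\Tcal}{\mathcal T}
\newcommand{\Bcal}{\mathcal B}
\newcommand{\Ecal}{\mathcal E}
\newcommand{\Jcal}{\mathcal J}
\newcommand{\Ncal}{\mathcal N}
\newcommand{\SL}{\mathrm{SL}}
\newcommand{\wt}{\widetilde}

\title{The finite field restriction problem beyond the exponent $10/3$}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

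\begin{abstract}
Let $F$ be a finite field in which $-1$ is not a square, and let $P_3\subset F^3$ be the paraboloid. For $F$ of prime order we show that the extension operator of $P_3$ is bounded from $L^2$ to $L^r$ whenever $r>\frac{454}{137}=3.31386\ldots$. This improves the range $r>\frac{10}{3}$ of Lewko and of Miao and Xie. With no assumption on the order of $F$ we obtain the $L^2\to L^{10/3}$ estimate. The proof of the latter is elementary, and also gives the sharp $L^2\to L^3$ estimate for the four-dimensional paraboloid over every finite field of odd characteristic.
\end{abstract}

\maketitle

\section{Introduction}

Mockenhaupt and Tao \cite{MT} posed an analogue of the Fourier restriction problem in vector spaces over finite fields. Progress on their conjecture for the three-dimensional paraboloid has closely followed progress in incidence geometry; see \cite{LewII} for an account.

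Let $F$ be a field of odd order $q$, let $e$ be a nontrivial additive character of $F$, and give the paraboloid
\[
P_d=\{(\xi,\xi\cdot\xi):\xi\in F^{d-1}\}
\]
its uniform probability measure $d\sigma$. The extension operator is
\[
(f d\sigma)^\vee(x)=q^{-(d-1)}\sum_{\xi\in P_d}f(\xi)e(x\cdot\xi),\qquad x\in F^d.
\]
Its norm from $L^2(P_d,d\sigma)$ to $L^r(F^d)$, with counting measure on $F^d$, is denoted by $R^*(2\to r)$. The problem is to decide for which $r$ this norm is bounded independently of $q$.

Suppose that $d=3$ and that $-1$ is not a square. The conjectured range is then $r\ge3$, and $r>\frac{18}{5}$ was proved in \cite{MT}. In prime fields the exponent was lowered by Lewko \cite{LewN}, Stevens and de Zeeuw \cite{SD}, Rudnev and Shkredov \cite{RS}, and Lewko \cite{LewRect,LewII}, the last of these papers reaching $r>\frac{176}{51}$. Lewko \cite{LewST}, and independently Miao and Xie \cite{MX}, then proved the sharp Szemer\'edi--Trotter theorem in $\F_p^2$ and deduced the range $r>\frac{10}{3}$. In arbitrary fields the best range we know of is $r>\frac{32}{9}$, from Lewko's bilinear method \cite{LewI}.

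The range $r>\frac{10}3$ is obtained by counting rectangles in the horizontal slices of a set $G\subset\F_p^3$, one slice at a time. The resulting estimate is critical both at $|G|=p^{5/3}$ and at $|G|=p^{5/2}$. It cannot be improved by a better general bound for rectangles, since the bound in use is sharp up to a logarithm. We get past both critical sizes, and obtain the following.

\begin{theorem}\label{thm:prime}
Let $F=\F_p$, where $p$ is a prime for which $-1$ is not a square. Then the paraboloid $P_3$ satisfies $R^*(2\to r)\lesssim_r1$ for every
\[
r>\frac{454}{137}=3.31386\ldots.
\]
\end{theorem}

The first step of the proof works in every field. It recovers the exponent $\frac{10}{3}$, with the endpoint, and does not need the Szemer\'edi--Trotter theorem.

\begin{theorem}\label{thm:three}
Let $F$ be any finite field in which $-1$ is not a square. Then $P_3$ satisfies $R^*(2\to\frac{10}{3})\lesssim1$.
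\end{theorem}

The same step settles the $L^2$ problem in four dimensions. There $r\ge3$ is necessary, because $P_4$ contains a line. Sufficiency was shown in prime fields in \cite{RS}, while Iosevich, Koh and Lewko \cite{IKL} obtained $r\ge\frac{28}{9}$ in general. For spheres of nonzero radius in even dimensions, the sharp estimate was recently proved by Pham and Xue \cite{PX}, using fourth moments and bounds for Hecke operators.

\begin{theorem}\label{thm:four}
Let $F$ be any finite field of odd characteristic. Then $P_4$ satisfies $R^*(2\to3)\lesssim1$.
\end{theorem}

All three theorems start from an identity, proved in Section \ref{sec:identity}, that expresses the square of a weighted extension operator as a sum of point-hyperplane incidence forms. Estimating these forms by their eigenvalues gives Theorems \ref{thm:three} and \ref{thm:four}. Estimating them by the Szemer\'edi--Trotter theorem shows, in Section \ref{sec:rect}, that a slice with nearly the maximal number of rectangles has many large quadratic Fourier coefficients. In Section \ref{sec:coeff} we show that most slices of a single extension cannot have this property. Here we use expansion in $\SL_2(\F_p)$, and the Guth--Katz type theorem of Pham, Shen, Tran and Xue \cite{PSTX}. Theorem \ref{thm:prime} is deduced in Section \ref{sec:prime}. The full conjecture $r\ge3$ for $P_3$ remains open, and we comment on the gap in the last section.

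\section{Background and notation}\label{sec:background}

All norms from now on are taken with counting measure, and $\|T\|$ is the $\ell^2$ operator norm of $T$. We put $\widehat h(\xi)=\sum_xh(x)e(-x\cdot\xi)$. The notation $X\lesssim Y$ means $X\le CY$, and $X\lessapprox Y$ means $X\le C(\log q)^CY$, with $C$ absolute. We write $X\sim Y$ if $X\lesssim Y\lesssim X$. All the theorems are trivial for bounded $q$, so we assume that $q$ is large.

Put $n=d-1$, and write $\wt\xi=(\xi,\xi\cdot\xi)$ for $\xi\in F^n$. For $f:F^n\to\C$ define
\[
Ef(x)=q^{-n/2}\sum_{\xi\in F^n}f(\xi)e(x\cdot\wt\xi),\qquad x\in F^d.
\]
Then $R^*(2\to r)$ is the norm of $E:\ell^2\to\ell^r$. For each $t\in F$ the map $E_tf=Ef(\cdot,t)$ is unitary. Hence $\|Ef\|_\infty\le\|f\|_2$ and $\|Ef\|_2^2=q\|f\|_2^2$.

To a weight $h:F^d\to\C$ we associate the operator $T_h=E^*hE$. It satisfies $\langle T_hf,f\rangle=\sum_xh|Ef|^2$ and
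\begin{equation}\label{eq:kernel}
T_hf(\xi)=\sum_\eta D(\wt\xi-\wt\eta)f(\eta),\qquad D=q^{-n}\widehat h,\qquad\|D\|_2^2=q^{1-n}\|h\|_2^2.
\end{equation}
We abbreviate $T_{1_G}$ to $T_G$. If $\|f\|_2=1$ and $|Ef|\ge\lambda$ on $G$, then $\lambda^2|G|\le\|T_G\|$.

In the rest of this section $d=3$ and $-1$ is not a square. For $t\ne z$, a Gauss sum evaluation shows that $E_tE_z^*$ is convolution with a unimodular multiple of $q^{-1}e(-x\cdot x/(4(t-z)))$. This has two standard consequences \cite{MT}. The first is the bound $\|T_G\|=\|1_GEE^*1_G\|\le1+|G|/q$, which gives
\begin{equation}\label{eq:tomas}
|\{|Ef|\ge\lambda\}|\le2\lambda^{-2}\qquad\text{if }\|f\|_2\le1\text{ and }\lambda^2\ge2/q.
\end{equation}
The second is that for every $\phi:F^2\to\C$ and $t\ne z$,
\begin{equation}\label{eq:conformal}
|EE_z^*\phi(x,t)|=|E\phi(\pi_z(x,t))|,\qquad\pi_z(x,t)=\Big(\frac{x}{2(t-z)},-\frac1{4(t-z)}\Big).
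\end{equation}
The map $\pi_z$ is injective.

For $A\subset F^2$ define
\begin{align*}
\Rcal(A)&=|\{(a,b,a',b')\in A^4:\wt a-\wt b=\wt{a'}-\wt{b'}\}|,\\
\Hcal(A)&=|\{(a_1,\dots,a_6)\in A^6:\wt a_1+\wt a_2+\wt a_3=\wt a_4+\wt a_5+\wt a_6\}|.
\end{align*}
Plancherel's theorem gives $\|E\phi\|_4^4\le q^{-1}\Rcal(A)$ when $|\phi|\le1_A$. The equation defining $\Rcal(A)$ says that $a-b=a'-b'$ and $(a-b)\cdot(a-a')=0$. So, apart from the $O(|A|^2)$ solutions with $a=b$ or $a=a'$, it counts nondegenerate rectangles in $A$.

We will quote two incidence theorems. They are needed only for Theorem \ref{thm:prime}.

\begin{lemma}[{\cite[Theorem 1]{LewST}; see also \cite[Theorem 1.1]{MX}}]\label{lem:ST}
The number of incidences between $m$ points and $L$ lines in $\F_p^2$ is
\[
\lesssim(mL)^{2/3}+m+L+\frac{mL}{p}.
\]
\end{lemma}

\begin{lemma}[{\cite[Theorem 1.4]{PSTX}}]\label{lem:GK}
Let $p$ be odd. Consider $L<p^2/6$ lines in $\F_p^3$, of which at most $s$ lie in any plane. For $k\ge3$, the number of points on at least $k$ of the lines is
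\[
\lesssim\frac{L^{3/2}+Ls}{k^2}+\frac Lk.
\]
\end{lemma}

Over the reals, estimates of the second kind are due to Guth and Katz \cite{GK}. The next lemma is the rectangle count of Pach and Sharir \cite{PS}, as adapted in \cite{LewRect,LewST}.

\begin{lemma}\label{lem:rich}
Let $A\subset\F_p^2$ have $m$ points. Call a line rich if it contains more than $k_0=C_0(1+m/p)$ of them, where $C_0$ is a large absolute constant. Then $A$ contains $\lessapprox m^2$ nondegenerate rectangles with a side on a rich line.
\end{lemma}

\begin{proof}
By Lemma \ref{lem:ST}, for $k\ge k_0$ there are $O(m^2k^{-3}+mk^{-1})$ lines with between $k$ and $2k$ points of $A$. Assign each rectangle to a richest one of its four side lines. A line with $\sim k$ points receives $O(k^3)$ rectangles, since we may choose two vertices on it and a third on a perpendicular side. It also receives $O(km)$ rectangles, since we may choose one vertex on it and then the opposite vertex. Each dyadic value of $k$ therefore contributes $O(m^2)$.
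\end{proof}

Finally we need two facts from the character table of $\SL_2(\F_p)$; see \cite[\S5.2]{FH}. A nontrivial irreducible representation has dimension at least $(p-1)/2$, and its space of vectors fixed by the upper triangular unipotent subgroup has dimension at most $2$.

\section{The endpoint estimates in arbitrary fields}\label{sec:identity}

In this section either $d=3$ and $-1$ is not a square, or $d=4$. Fix $D:F^d\to\C$ and $f:F^n\to\C$, and let $Tf(\xi)=\sum_\eta D(\wt\xi-\wt\eta)f(\eta)$. For $y=(\underline y,y_d)\in F^d$ put
\[
\Psi_y(\eta)=D(y+\wt\eta)\overline{f(\eta)},\qquad c(y)=\tfrac12(y_d+\underline y\cdot\underline y),
\]
and define the incidence form
\[
Q_y=\sum_{\substack{\eta,\eta'\in F^n\\(\eta+\underline y)\cdot(\eta'+\underline y)=c(y)}}\Psi_y(\eta')\overline{\Psi_y(\eta)}.
\]
Note that $\sum_y\|\Psi_y\|_2^2=\|D\|_2^2\|f\|_2^2$.

\begin{lemma}\label{lem:identity}
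We have $\|Tf\|_2^2=\sum_{y\in F^d}Q_y$.
\end{lemma}

\begin{proof}
In the expansion
\[
\|Tf\|_2^2=\sum_{\xi,\eta,\eta'}D(\wt\xi-\wt\eta)f(\eta)\,\overline{D(\wt\xi-\wt{\eta'})f(\eta')},
\]
replace the variable $\xi$ by $y=\wt\xi-\wt\eta-\wt{\eta'}$. Since $\wt\xi-\wt\eta=y+\wt{\eta'}$ and $\wt\xi-\wt{\eta'}=y+\wt\eta$, the summand becomes $\Psi_y(\eta')\overline{\Psi_y(\eta)}$. The new variable is constrained only by $y+\wt\eta+\wt{\eta'}\in P_d$, and this expands to the equation in the definition of $Q_y$.
\end{proof}

The forms with $c(y)=0$ are degenerate, and we treat them first.

\begin{lemma}\label{lem:degenerate}
Suppose that $D(0)=0$. Then
\[
\sum_{c(y)=0}|Q_y|\lesssim
\begin{cases}
\|D\|_2^2\|f\|_2^2,&d=3,\\[1mm]
q\|D\|_2^2\|f\|_2^2+q^{-1}\sum_y\big|\sum_\eta\Psi_y(\eta)\big|^2,&d=4.
\end{cases}
\]
\end{lemma}

\begin{proof}
The condition $c(y)=0$ means that $y=-\wt\zeta$ for some $\zeta\in F^n$. For each direction $\theta$, that is, each one-dimensional subspace of $F^n$, put
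\[
\sigma_\theta(\zeta)=\sum_{\eta\in\zeta+\theta}D(\wt\eta-\wt\zeta)\overline{f(\eta)}.
\]
The term $\eta=\zeta$ vanishes, so $Q_{-\wt\zeta}=\sum_{\theta\perp\theta'}\sigma_{\theta'}(\zeta)\overline{\sigma_\theta(\zeta)}$.

Let $\theta=Fv$. Put $\mu_\theta=1$ if $v\cdot v\ne0$, and $\mu_\theta=q$ if $\theta$ is isotropic. For two distinct points $\eta=\zeta_0+av$ and $\zeta=\zeta_0+bv$ of a fixed line $\zeta_0+\theta$ we have
\[
\wt\eta-\wt\zeta=(a-b)\big(v,\ 2\zeta_0\cdot v+(a+b)\,v\cdot v\big),
\]
and this takes each value at most $\mu_\theta$ times. Applying Cauchy--Schwarz on each line of direction $\theta$ gives
\[
\sum_\zeta|\sigma_\theta(\zeta)|^2\le\mu_\theta\|f\|_2^2\sum_{x:\,\underline x\in\theta\setminus\{0\}}|D(x)|^2.
\]
Consequently
\begin{equation}\label{eq:sigma}
\sum_\zeta\sum_\theta\mu_\theta^{-1}|\sigma_\theta(\zeta)|^2\le\|D\|_2^2\|f\|_2^2.
\end{equation}

When $d=3$ there are no isotropic directions, and each direction has exactly one perpendicular. The claim then follows from \eqref{eq:sigma}.

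When $d=4$, the orthogonality matrix $O$ on directions has row sums $q+1$ and satisfies $O^2=qI+J$, where $J$ is the all-ones matrix. Thus $O=\alpha J+B$, with $\alpha=(q+1)/(q^2+q+1)\le q^{-1}$ and $\|B\|=q^{1/2}$. Since $\sum_\theta\sigma_\theta(\zeta)=\sum_\eta\Psi_{-\wt\zeta}(\eta)$, the matrix $\alpha J$ accounts for the second term of the claimed bound. No two of the $q+1$ isotropic directions are orthogonal to each other. So the compression of $B$ to these directions is $I-\alpha J$, which has norm at most $1$. If $\sigma'$ and $\sigma''$ are the nonisotropic and isotropic parts of $\sigma=(\sigma_\theta(\zeta))_\theta$, it follows that
\[
|\langle B\sigma,\sigma\rangle|\le q^{1/2}\|\sigma'\|_2^2+2q^{1/2}\|\sigma'\|_2\|\sigma''\|_2+\|\sigma''\|_2^2\lesssim q\sum_\theta\mu_\theta^{-1}|\sigma_\theta(\zeta)|^2.
\]
Now sum over $\zeta$ and use \eqref{eq:sigma}.
\end{proof}

\begin{proposition}\label{prop:weighted}
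For every $h:F^d\to\C$,
\[
\|T_h\|\lesssim\|h\|_\infty+q^{-(n-1)/4}\|h\|_2.
\]
\end{proposition}

\begin{proof}
We first show that
\begin{equation}\label{eq:square}
\|T_hf\|_2^2\lesssim\|hEf\|_2^2+q^{-(n-1)/2}\|h\|_2^2\|f\|_2^2.
\end{equation}
We have $T_1=qI$, and the mean of $h$ has modulus at most $q^{-d/2}\|h\|_2$. Subtracting this mean from $h$ therefore changes $\|T_hf\|_2$ and $\|hEf\|_2$ by at most $q^{(1-n)/2}\|h\|_2\|f\|_2$, and it does not increase $\|h\|_2$. So we may assume that the kernel in \eqref{eq:kernel} has $D(0)=0$.

For $c\ne0$ let $I_c$ be the matrix of the relation $a\cdot b=c$ on $F^n\setminus\{0\}$. We use the usual eigenvalue bound for such matrices (compare \cite{Vinh}). The row sums are $q^{n-1}$, and counting common solutions of two linear equations gives
\[
I_c^2=q^{n-1}I+q^{n-2}\Big(J-\sum_\theta J_\theta\Big),
\]
where $J_\theta$ is the all-ones matrix on $\theta\setminus\{0\}$. Each $J_\theta$ is positive semidefinite, so $I_c$ has norm at most $q^{(n-1)/2}$ on functions of mean zero. Hence, when $c(y)\ne0$,
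\[
|Q_y|\lesssim q^{-1}\Big|\sum_\eta\Psi_y(\eta)\Big|^2+q^{(n-1)/2}\|\Psi_y\|_2^2.
\]
(The point $\eta=-\underline y$ has been restored to the first sum, at a cost absorbed by the second term.) Together with Lemmas \ref{lem:identity} and \ref{lem:degenerate}, this gives
\[
\|T_hf\|_2^2\lesssim q^{-1}\sum_y\Big|\sum_\eta\Psi_y(\eta)\Big|^2+q^{(n-1)/2}\|D\|_2^2\|f\|_2^2.
\]
The sum $\sum_\eta\Psi_y(\eta)$ is $q^{-n/2}$ times the Fourier transform of $h\overline{Ef}$ at $y$. By Plancherel the first term above is thus $\|hEf\|_2^2$, and \eqref{eq:square} follows from \eqref{eq:kernel}.

If $h\ge0$, then $\|hEf\|_2^2\le\|h\|_\infty\|T_h\|\|f\|_2^2$. So \eqref{eq:square} gives
\[
\|T_h\|^2\lesssim\|h\|_\infty\|T_h\|+q^{-(n-1)/2}\|h\|_2^2,
\]
which is the assertion. In general $\|T_h\|\le\|T_{|h|}\|$ by Cauchy--Schwarz.
\end{proof}

\begin{corollary}\label{cor:level}
Let $\|f\|_2\le1$ and $\lambda_1=q^{-(n-1)/4}$. Then for every $\lambda>0$,
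\begin{equation}\label{eq:level}
|\{|Ef|\ge\lambda\}|\lesssim\lambda^{-2}+\lambda_1^2\lambda^{-4}.
\end{equation}
Moreover,
\begin{equation}\label{eq:L4}
\sum_{x:\,|Ef(x)|\le\lambda_1}|Ef(x)|^4\lesssim\lambda_1^2.
\end{equation}
\end{corollary}

\begin{proof}
For $G=\{|Ef|\ge\lambda\}$ the proposition gives $\lambda^2|G|\lesssim1+\lambda_1|G|^{1/2}$, whence \eqref{eq:level}. For $h=|Ef|^21_{\{|Ef|\le\lambda_1\}}$ it gives $\|h\|_2^2=\langle T_hf,f\rangle\lesssim\lambda_1^2+\lambda_1\|h\|_2$, whence \eqref{eq:L4}.
\end{proof}

We can now prove the two endpoint estimates. Let $r=2(n+3)/(n+1)$, which is $\frac{10}3$ for $d=3$ and $3$ for $d=4$. Let $\|f\|_2=1$ and $\lambda_0=q^{-(n+1)/4}$. We split $\sum_x|Ef(x)|^r$ into three ranges. The points with $|Ef|\le\lambda_0$ contribute at most $\lambda_0^{r-2}q=1$. Those with $\lambda_0<|Ef|\le\lambda_1$ contribute $\lesssim\lambda_0^{r-4}\lambda_1^2=1$, by \eqref{eq:L4}. Those with $|Ef|>\lambda_1$ contribute $\lesssim\sum_{j\ge0}2^{-j(r-2)}\lesssim1$, by \eqref{eq:level}. This proves Theorems \ref{thm:three} and \ref{thm:four}.

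\section{Two estimates for a single slice}\label{sec:rect}

From now on $d=3$, $F=\F_p$, and $-1$ is not a square. When $D$ and $f$ are indicator functions, $Q_y$ counts point-line incidences, and we can use Lemma \ref{lem:ST} in place of the eigenvalue bound.

\begin{proposition}\label{prop:rect}
If $A\subset F^2$ and $|A|=m$, then
\[
\Rcal(A)\lessapprox m^2+m^{5/4}\Hcal(A)^{1/4}+p^{-1/2}m^{1/2}\Hcal(A)^{1/2}.
\]
\end{proposition}

\begin{proof}
Let $\nu(x)$ be the number of pairs $(a,b)\in A^2$ with $\wt a-\wt b=x$. Then $\Rcal(A)=m^2+\sum_{x\ne0}\nu(x)^2$. For dyadic $k$ put $S=\{x\ne0:k\le\nu(x)<2k\}$ and $R=k^2|S|$. It suffices to prove the stated bound for $R$.

Take $D=1_S$ and $f=1_A$ in Section \ref{sec:identity}. Then $k|S|\le\langle Tf,f\rangle\le m^{1/2}\|Tf\|_2$, and $\Psi_y$ is the indicator of $X_y=\{\eta\in A:y+\wt\eta\in S\}$. Since $k|X_y|\le\sum_{\eta\in A}\nu(y+\wt\eta)$, we have
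\[
\sum_y|X_y|=m|S|,\qquad\sum_y|X_y|^2\le k^{-2}\Hcal(A).
\]
If $c(y)\ne0$, distinct nonzero vectors $b$ give distinct lines $\{a:a\cdot b=c(y)\}$. Lemma \ref{lem:ST} then yields $Q_y\lesssim|X_y|^{4/3}+p^{-1}|X_y|^2$. By Lemma \ref{lem:degenerate}, the remaining $y$ contribute $O(m|S|)$ in total. Lemma \ref{lem:identity} and H\"older's inequality now give
\[
\frac{k^2|S|^2}{m}\lesssim m|S|+(m|S|)^{2/3}\big(k^{-2}\Hcal(A)\big)^{1/3}+\frac{\Hcal(A)}{pk^2}.
\]
After multiplication by $mk^2$ this reads
\[
R^2\lesssim m^2R+m^{5/3}R^{2/3}\Hcal(A)^{1/3}+p^{-1}m\Hcal(A),
\]
and the claim follows.
\end{proof}

The second estimate concerns the product of two extensions, only one of which comes from a function of small support.

\begin{proposition}\label{prop:mixed}
Let $A\subset F^2$ with $|A|=m$, and let $|\phi|\le m^{-1/2}1_A$. Then for every $\psi$ with $\|\psi\|_2=1$,
\[
\sum_{x\in F^3}|E\phi(x)|^2|E\psi(x)|^2\lessapprox p^{-2}m+p^{-3/4}.
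\]
\end{proposition}

\begin{proof}
It is enough to bound $\|T_h\|$, where
\[
h(x)=|E\phi(x)|^2=p^{-2}\sum_{a,b\in A}\phi(a)\overline{\phi(b)}\,e\big(x\cdot(\wt a-\wt b)\big).
\]
Write $h=h_0+h_1+h_2$. Here $h_0$ collects the terms with $a=b$, $h_2$ those for which the line $ab$ is rich in the sense of Lemma \ref{lem:rich}, and $h_1$ the rest. The function $h_0$ is constant, and $\|T_{h_0}\|\le p^{-1}$.

By \eqref{eq:kernel}, the $(\xi,\eta)$ entry of the self-adjoint matrix $T_{h_1}$ has modulus at most $(pm)^{-1}$ times the number of pairs $(a,b)$ occurring in $h_1$ with $\wt a-\wt b=\wt\xi-\wt\eta$. This equation determines $\eta$ and forces $(\xi-a)\cdot(b-a)=0$. Fix $\xi$. If $a\ne\xi$, then the line $ab$ is determined by $a$, so there are at most $k_0$ choices for $b$. If $a=\xi$ there are at most $m$ choices. Schur's test therefore gives $\|T_{h_1}\|\lesssim k_0/p\lesssim p^{-2}m+p^{-1}$.

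Finally $\|h_2\|_\infty\le p^{-2}m$, while Plancherel and Lemma \ref{lem:rich} give $\|h_2\|_2^2\lessapprox p^{-1}$. By Proposition \ref{prop:weighted}, $\|T_{h_2}\|\lessapprox p^{-2}m+p^{-3/4}$.
\end{proof}

\section{Quadratic Fourier coefficients of the slices}\label{sec:coeff}

Fix $f$ with $\|f\|_2=1$. For each $t\in F$ the function $\rho_t=|E_tf|^2$ is a probability distribution on $F^2$. We define its quadratic Fourier coefficients, and their sixth moment, by
\[
\Phi_t(s,v)=\sum_{x\in F^2}\rho_t(x)e(s\,x\cdot x+v\cdot x),\qquad\Ecal_t=\sum_{s\in F,\ v\in F^2}|\Phi_t(s,v)|^6.
\]
Expanding the sixth power and using $\rho_t\ge0$ shows that
\begin{equation}\label{eq:H-E}
\Hcal(A)\le\lambda^{-12}p^{-3}\Ecal_t\qquad\text{whenever }|E_tf|\ge\lambda\text{ on }A.
\end{equation}
If $\rho_t$ is uniform on a square box with $p^{3/2}$ points, then $\Ecal_t\gtrsim p^{1/2}$. The purpose of this section is to prove that a typical slice does better.

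\begin{proposition}\label{prop:coeff}
Let $\Tcal\subset F$ have $w\ge p^{5/6}$ elements. Then
\[
\min_{t\in\Tcal}\Ecal_t\lessapprox p^{1/4}(p/w)^{3/2}.
\]
\end{proposition}

We will use the Weyl operators $W(a,b)f(\xi)=e(b\cdot\xi)f(\xi-a)$, for $a,b\in F^2$. Write $\doteq$ for equality up to a unimodular scalar. A change of variable gives
\begin{equation}\label{eq:weyl}
E_tW(a,b)\doteq W(-b-2ta,a)E_t.
\end{equation}

We begin with the linear coefficients, those with $s=0$. The weights in the next proof are the squared ambiguity function of $f$. Once normalized, they form the Bell difference sampling measure's underlying characteristic distribution in quantum information theory \cite{GNW}. We view them as weights on lines, and pass to a set of lines by random sampling, as is done in \cite{PSTX}.

\begin{lemma}\label{lem:linear}
We have
\[
\sum_{t:\,\|\rho_t\|_2^2\le1/p}\ \sum_{v\in F^2}|\Phi_t(0,v)|^4\lessapprox p.
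\]
\end{lemma}

\begin{proof}
Give the line $\ell_{a,b}=\{(b+2ta,t):t\in F\}\subset F^3$ the weight
\[
\mu(a,b)=|\langle W(a,b)f,f\rangle|^2\le1.
\]
Let $X(y,t)$ be the total weight of the lines through $(y,t)$. By \eqref{eq:weyl} and Plancherel in $a$,
\[
X(y,t)=p^2\sum_x\rho_t(x)\rho_t(x+y).
\]
It follows that the total weight of all lines is $p^2$, that $X(y,t)\le p^2\|\rho_t\|_2^2$, and that $\sum_yX(y,t)^2=p^2\sum_v|\Phi_t(0,v)|^4$. So it suffices to show that
\begin{equation}\label{eq:X}
\sum_{X(y,t)\le p}X(y,t)^2\lessapprox p^3.
\end{equation}

We claim that the lines in any plane have total weight at most $p$. If there are any such lines, their parameters $(a,b)$ form a coset $(a_0,b_0)+\theta\times\theta$ for some direction $\theta$. Put $f'=W(a_0,b_0)f$, and let $\ell$ range over the $p$ lines of $F^2$ perpendicular to $\theta$. By Plancherel in $b$ and Cauchy--Schwarz,
\begin{align*}
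\sum_{a,b\in\theta}|\langle W(a,b)f',f\rangle|^2
&=p\sum_{a\in\theta}\sum_\ell\Big|\sum_{\xi\in\ell}f'(\xi-a)\overline{f(\xi)}\Big|^2\\
&\le p\sum_\ell\sum_{a\in\theta}\|f'1_{\ell-a}\|_2^2\,\|f1_\ell\|_2^2=p.
\end{align*}
The last step uses that $\theta$ is not isotropic, so that the lines $\ell-a$ partition $F^2$. This proves the claim.

Select each line $\ell_{a,b}$ independently with probability $\mu(a,b)/12$. By the Chernoff bounds and a union bound over the $O(p^3)$ points and planes, there is an outcome with the following properties. Fewer than $p^2/6$ lines are selected, at most $p$ of them lie in any plane, and every point with $X(y,t)\ge C\log p$ lies on at least $X(y,t)/24$ of them. For $C\log p\le k\le p$, Lemma \ref{lem:GK} now shows that $X\ge k$ at only $O(p^3k^{-2})$ points. We sum over dyadic $k$, and bound the points with $X<C\log p$ trivially, to obtain \eqref{eq:X}.
\end{proof}

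The coefficients with $s\ne0$ will be handled by a group action. Let $\SL_2(F)$ act on pairs $(a,b)\in F^2\times F^2$ by forming linear combinations of $a$ and $b$. It permutes the $p+1$ subspaces
\[
L_t=\{b+2ta=0\}\quad(t\in F),\qquad L_\infty=\{a=0\}.
\]
The subgroups $N_t$ that fix $L_t$ pointwise are the conjugates of the upper triangular unipotent subgroup, and any two of them intersect trivially.

Let $\Jcal$ be the group of unitary operators $U$ on $\ell^2(F^2)$, taken modulo scalars, for which there is $g_U\in\SL_2(F)$ with
\[
UW(a,b)U^{-1}\doteq W(g_U(a,b))\qquad\text{for all }a,b.
\]
The map $U\mapsto g_U$ is a homomorphism. By \eqref{eq:weyl} we have $E_t\in\Jcal$, and $g_{E_t}$ maps $L_t$ to $L_\infty$. Let $M_{s,v}$ be multiplication by $e(s\,x\cdot x+v\cdot x)$, so that
\[
M_{s,v}W(a,b)M_{s,v}^{-1}\doteq W(a,b+2sa).
\]
With the convention $E_\infty=I$, define
\[
U_{t,s,v}=E_t^{-1}M_{s,v}E_t,\qquad\Ncal_t=\{U_{t,s,v}:s\in F,\ v\in F^2\}\subset\Jcal.
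\]
The image of $U_{t,s,v}$ in $\SL_2(F)$ does not depend on $v$. We denote it by $n_t(s)$; it runs once over $N_t$ as $s$ runs over $F$. For $t\in F$ we have $\Phi_t(s,v)=\langle U_{t,s,v}f,f\rangle$.

\begin{lemma}\label{lem:conj}
If $U\in\Jcal$ and $g_UL_t=L_{t'}$, then $U\Ncal_tU^{-1}=\Ncal_{t'}$.
\end{lemma}

\begin{proof}
It is enough to check that $\Ncal_t$ consists of exactly those $V\in\Jcal$ that commute with $W(a,b)$ for all $(a,b)\in L_t$. After conjugating by $E_t$ we may take $t=\infty$. The operators $M_{s,v}$ clearly commute with every $W(0,b)$. Conversely, a $V$ that does so is multiplication by a unimodular function $\chi$, and $g_V=n_\infty(s)$ for some $s$. Then $\chi'(\xi)=\chi(\xi)e(-s\,\xi\cdot\xi)$ has the property that $\chi'(\xi)/\chi'(\xi-a)$ is independent of $\xi$. So $\chi'$ is a constant multiple of a character, and $V\doteq M_{s,v}$ for some $v$.
\end{proof}

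The next lemma is a form of the quasirandomness of $\SL_2(\F_p)$, in the manner of Sarnak and Xue \cite{SX} and Gowers \cite{Gow}.

\begin{lemma}\label{lem:mixing}
Let $\pi$ be a finite-dimensional unitary representation of $\SL_2(F)$ with no nonzero invariant vector. Then for all vectors $\alpha,\alpha'$,
\[
\sum_{t\in F\cup\{\infty\}}\ \sum_{g\in N_t}|\langle\pi(g)\alpha,\alpha'\rangle|^2\lesssim p\,\|\alpha\|^2\|\alpha'\|^2.
\]
\end{lemma}

\begin{proof}
The left side is $p(p+1)\langle Z(\alpha\otimes\overline\alpha),\alpha'\otimes\overline{\alpha'}\rangle$, where $Z$ is the average over $t$ of the projections onto the $N_t$-fixed vectors of $\pi\otimes\overline\pi$. The operator $Z$ comes from a central element of the group algebra. Taking traces shows that it acts on an irreducible constituent $\tau$ by the scalar $\dim\tau^{N_\infty}/\dim\tau$. This is at most $4/(p-1)$ when $\tau$ is nontrivial. The trivial constituents contribute $\E_{g\in\SL_2(F)}|\langle\pi(g)\alpha,\alpha'\rangle|^2$ to the inner product. By Schur orthogonality, this is at most $\frac2{p-1}\|\alpha\|^2\|\alpha'\|^2$.
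\end{proof}

We now regard a large coefficient as an approximate symmetry of $f$. Conjugating these symmetries by one another will produce more large coefficients than \eqref{eq:L4} permits. The idea of generating new large Fourier coefficients from old ones, until an $L^2$ bound is violated, is familiar from \cite{BGK}.

\begin{proof}[Proof of Proposition \ref{prop:coeff}]
Put $\kappa=p/w$, so that $1\le\kappa\le p^{1/6}$, and let $\Ecal=\min_{t\in\Tcal}\Ecal_t\ge1$.

\smallskip\noindent\emph{Reductions.}
Let $\Bcal$ consist of $\infty$ together with those $t\in F$ for which $\|E_tf\|_\infty>p^{-1/4}$. By Corollary \ref{cor:level},
\begin{equation}\label{eq:bad}
|\Bcal|\lesssim p^{1/2},\qquad\sum_{t\notin\Bcal}\|\rho_t\|_2^2\lesssim p^{-1/2}.
\end{equation}
By Markov's inequality, at least half of the $t\in\Tcal$ satisfy
\begin{equation}\label{eq:good1}
p^2\|\rho_t\|_2^2\lesssim p^{1/2}\kappa.
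\end{equation}
These $t$ have $\|\rho_t\|_2^2\le1/p$. By Lemma \ref{lem:linear}, at least half of them also satisfy
\begin{equation}\label{eq:good2}
\sum_v|\Phi_t(s,v)|^4\le\sum_v|\Phi_t(0,v)|^4\lessapprox\kappa\qquad\text{for every }s.
\end{equation}
The first inequality here follows by expanding the fourth power, since $\rho_t\ge0$.

Coefficients of modulus below $1/p$ contribute at most $p^{-3}$ to $\Ecal_t$. By dyadic pigeonholing we can therefore find $\beta\le1$, an integer $N\ge1$ with $\Ecal\lessapprox N\beta^6$, and a set $\Tcal'\subset\Tcal$ with $|\Tcal'|\gtrapprox w$, as follows. Every $t\in\Tcal'$ satisfies \eqref{eq:good1} and \eqref{eq:good2}, and has a set $\Sigma_t\subset\Ncal_t$ of exactly $N$ operators $U$ with $|\langle Uf,f\rangle|\ge\beta$. We must show that
\begin{equation}\label{eq:goal}
N\beta^6\lessapprox p^{1/4}\kappa^{3/2}.
\end{equation}

Let $k$ be the largest number of elements $U_{t,s,v}$ of a single $\Sigma_t$ that share a value of $s$. By \eqref{eq:good2},
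\begin{equation}\label{eq:k}
k\lessapprox\kappa\beta^{-4}.
\end{equation}
Next observe that $\Phi_t(s,v)=E(p\rho_t)(v,s)$, and that $\|p\rho_t\|_2^2\le K$ for some $K\sim p^{1/2}\kappa$. If $\beta^2\ge2K/p$, then \eqref{eq:tomas} gives $N\lesssim K\beta^{-2}$. Otherwise \eqref{eq:level} gives
\[
N\beta^6\lesssim K\beta^4+p^{-1/2}K^2\beta^2\lesssim K\beta^4+p^{-3/2}K^3.
\]
In both cases
\begin{equation}\label{eq:single}
N\beta^6\lesssim p^{1/2}\kappa\beta^4+\kappa^3.
\end{equation}

\smallskip\noindent\emph{Conjugation.}
For $U\in\Sigma_t$ choose a unimodular $c_U$ with $c_U\langle Uf,f\rangle\ge\beta$. Put
\[
Y_t=\E_{U\in\Sigma_t}c_UU,\qquad Y=\E_{t\in\Tcal'}Y_t.
\]
Then $\langle Yf,f\rangle\ge\beta$, so $\|Y^*Yf\|_2\ge\|Yf\|_2^2\ge\beta^2$.

Let $t$ be uniform in $\Tcal'$, and let $V_1,V_2$ be independent and uniform in $\Sigma_t$. Independently of these, let $U$ be chosen in the same way as $V_1$. By convexity, and then by expanding $Y_tY_t^*$,
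\begin{equation}\label{eq:beta4}
\beta^4\le\|Y^*Yf\|_2^2\le\E\|Y_t^*Uf\|_2^2\le\E\big|\langle U^{-1}V_1V_2^{-1}Uf,f\rangle\big|.
\end{equation}

The operators $U_{t,s,v}$ with $t\in F\cup\{\infty\}$ and $s\ne0$ are distinct elements of $\Jcal$. They form a set $\Ncal^*$, which is invariant under conjugation by Lemma \ref{lem:conj}. The probability that $V_1V_2^{-1}\notin\Ncal^*$ is at most $k/N$. Let $\nu_0$ and $\nu$ be the restrictions to $\Ncal^*$ of the laws of $V_1V_2^{-1}$ and of $U^{-1}V_1V_2^{-1}U$ respectively. Let $\nu_t$ be the restriction of $\nu$ to $\Ncal_t$, for $t\in F\cup\{\infty\}$. Conjugation permutes the groups $\Ncal_t$, so $\|\nu_t\|_1\le1/|\Tcal'|$ for every $t$.

Distinct functions $e(s\,x\cdot x+v\cdot x)$ have inner product of modulus at most $p$. Hence for $t\in F$ and suitable unimodular $c_{s,v}$,
\begin{align*}
\sum_{s,v}\nu_t(s,v)|\Phi_t(s,v)|
&\le\|\rho_t\|_2\,\Big\|\sum_{s,v}c_{s,v}\nu_t(s,v)e(s\,x\cdot x+v\cdot x)\Big\|_{\ell^2_x}\\
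&\le\|\rho_t\|_2\big(p\|\nu_t\|_2+p^{1/2}\|\nu_t\|_1\big).
\end{align*}
We sum this over $t\notin\Bcal$, using Cauchy--Schwarz, \eqref{eq:bad}, and $\sum_t\|\nu_t\|_1^2\le1/|\Tcal'|$. For $t\in\Bcal$ we bound the coefficients by $1$. Then \eqref{eq:beta4} gives
\begin{equation}\label{eq:beta4b}
\beta^4\lessapprox\frac kN+p^{3/4}\|\nu\|_2+p^{1/4}w^{-1/2}+p^{1/2}w^{-1}.
\end{equation}

\smallskip\noindent\emph{The norm of $\nu$.}
Let $\pi$ be the conjugation representation of $\SL_2(F)$ on functions on the set of nontrivial unipotent matrices. For such a matrix $g$, let $\alpha(g)$ be the $\ell^2$ norm of $\nu_0$ on the fiber $\{V\in\Ncal^*:g_V=g\}$. Since $\nu_0\le(|\Tcal'|N)^{-1}$ pointwise,
\[
\|\alpha\|_1\le1,\qquad\|\alpha\|_2^2=\|\nu_0\|_2^2\lessapprox(wN)^{-1}.
\]
Conjugation by $U$ maps the fiber over $g$ bijectively to the fiber over $g_Ugg_U^{-1}$. Minkowski's inequality on each fiber therefore gives
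\[
\|\nu\|_2\le\big\|\E\,\pi(g_U^{-1})\alpha\big\|_2=\Big\|\sum_{t,s}\mu_0(t,s)\,\pi(n_t(-s))\alpha\Big\|_2,
\]
where $\mu_0(t,s)$ is the probability that $U$ was chosen from $\Sigma_t$ and has parameter $s$. We have $\mu_0\le k(|\Tcal'|N)^{-1}$ pointwise, so $\|\mu_0\|_2^2\lessapprox k(wN)^{-1}$.

The nontrivial unipotent matrices form two conjugacy classes, each of size $(p^2-1)/2$. So the invariant component of $\alpha$ has norm $\lesssim\|\alpha\|_1/p$. On the orthogonal complement of the invariants, Lemma \ref{lem:mixing} and Cauchy--Schwarz bound the norm of the averaging operator by $O(p^{1/2}\|\mu_0\|_2)$. We conclude that
\[
\|\nu\|_2\lessapprox\frac1p+\frac{(pk)^{1/2}}{wN}.
\]

\smallskip\noindent\emph{Conclusion.}
Substituting this and \eqref{eq:k} into \eqref{eq:beta4b}, we obtain
\[
\beta^4\lessapprox p^{-1/4}\kappa^{1/2}+\frac{p^{1/4}\kappa^{3/2}}{N\beta^2}+\frac{\kappa}{N\beta^4}.
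\]
If $\beta^4\lessapprox p^{-1/4}\kappa^{1/2}$, then \eqref{eq:goal} follows from \eqref{eq:single} and $\kappa\le p^{1/6}$. Otherwise $\beta^4\ge p^{-1/4}$ and one of the last two terms dominates. This gives
\[
N\beta^6\lessapprox p^{1/4}\kappa^{3/2}+\kappa\beta^{-2}\lesssim p^{1/4}\kappa^{3/2},
\]
which is again \eqref{eq:goal}.
\end{proof}

\section{The prime-field improvement}\label{sec:prime}

Fix $f$ with $\|f\|_2=1$, and fix $\lambda>0$. Call a nonempty set $G\subset\{\lambda<|Ef|\le2\lambda\}$ regular if, for some $m$, each of its nonempty horizontal slices $G_z\subset F^2$ has between $m$ and $2m$ points. For such a set let $w$ be the number of nonempty slices, and put
\[
M=|G|\sim wm,\qquad\Lambda=\lambda^2M.
\]
Each $E_z$ is unitary, so $\Lambda\le w\le p$. We will prove that every regular set satisfies
\begin{equation}\label{eq:main}
\Lambda\lessapprox M^{90/227}.
\end{equation}

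The second estimate in the next lemma is the slicing argument of Mockenhaupt and Tao \cite{MT}. The first is a variant in which only two of the four factors in the fourth moment are replaced by a slice.

\begin{lemma}\label{lem:slicing}
If $G$ is regular and $\Lambda^2\ge16w$, then
\begin{align}
\Lambda^3&\lessapprox p^{-2}M^2+p^{1/4}M,\label{eq:slice1}\\
\Lambda^4&\lesssim\frac{w^4}{pM}\max_z\Rcal(G_z).\label{eq:slice2}
\end{align}
\end{lemma}

\begin{proof}
The operator $T_G$ is positive semidefinite, so Jensen's inequality gives
\[
\|1_GET_Gf\|_2^2=\langle T_G^3f,f\rangle\ge\langle T_Gf,f\rangle^3\ge\Lambda^3.
\]
We can write $T_Gf=\lambda m^{1/2}\sum_zE_z^*\phi_z$, where $\phi_z=\lambda^{-1}m^{-1/2}1_{G_z}E_zf$ satisfies $|\phi_z|\le2m^{-1/2}1_{G_z}$. By the triangle inequality there is a $z$ for which
\[
\sum_{x\in G}|EE_z^*\phi_z(x)|^2\ge\frac{\Lambda^3}{w^2\lambda^2m}\ge\frac{\Lambda^2}{w}.
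\]
The points at height $z$ contribute $\|\phi_z\|_2^2\le8$ to this sum, and we discard them. Let $G'$ be the image of the rest of $G$ under $\pi_z$, and let $\psi=E_zf$. By \eqref{eq:conformal},
\[
|G'|\le M,\qquad|E\psi|>\lambda\ \text{ on }G',\qquad\sum_{x\in G'}|E\phi_z(x)|^2\ge\frac{\Lambda^2}{2w}.
\]
Proposition \ref{prop:mixed} now gives $\lambda^2\Lambda^2/w\lessapprox p^{-2}m+p^{-3/4}$. Multiplying by $Mw$ yields \eqref{eq:slice1}. On the other hand, Cauchy--Schwarz gives
\[
\frac{\Lambda^4}{w^2M}\lesssim\|E\phi_z\|_4^4\lesssim\frac{\Rcal(G_z)}{pm^2},
\]
which is \eqref{eq:slice2}.
\end{proof}

We prove \eqref{eq:main} separately in two ranges of $\Lambda$.

Suppose first that $\Lambda\le p^{45/46}$. By Proposition \ref{prop:weighted} we have $\Lambda\lesssim1+p^{-1/4}M^{1/2}$. There is nothing to prove when $\Lambda\lesssim1$, so we may assume that
\begin{equation}\label{eq:p-upper}
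p\lesssim M^2\Lambda^{-4}.
\end{equation}
If $\Lambda^2<16w$, then $\Lambda^2\lesssim p$, and \eqref{eq:p-upper} gives $\Lambda\lesssim M^{1/3}$. Otherwise \eqref{eq:slice1} applies. If its second term dominates, then \eqref{eq:p-upper} gives $\Lambda\lessapprox M^{3/8}$. Both $\frac13$ and $\frac38$ are smaller than $\frac{90}{227}$. If its first term dominates, then
\[
M^2\gtrapprox p^2\Lambda^3\ge\Lambda^{92/45+3}=\Lambda^{227/45},
\]
which is \eqref{eq:main}.

Now suppose that $\Lambda>p^{45/46}$, so that also $w>p^{45/46}$. Apply Proposition \ref{prop:coeff} to the $\lceil w/2\rceil$ heights $z$ of nonempty slices with the largest values of $\Ecal_z$. It shows that all of the other nonempty slices satisfy $\Ecal_z\lessapprox p^{7/4}w^{-3/2}$. We keep only those slices, which changes $w$, $M$ and $\Lambda$ by bounded factors. By \eqref{eq:H-E}, every remaining slice has
\[
\Hcal(G_z)\lessapprox M^6\Lambda^{-6}p^{-5/4}w^{-3/2}.
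\]
Since $p$ is large, we have $\Lambda^2\ge16w$. We insert this bound for $\Hcal(G_z)$, with $|G_z|\sim M/w$, into Proposition \ref{prop:rect}, and the result into \eqref{eq:slice2}. According to which of the three terms in Proposition \ref{prop:rect} dominates, we obtain one of
\begin{align*}
\Lambda^4&\lessapprox Mw^2p^{-1}\le Mp,\\
\Lambda^{22}&\lessapprox M^7w^{19/2}p^{-21/4}\le M^7p^{17/4},\\
\Lambda^{14}&\lessapprox M^5w^{11/2}p^{-17/4}\le M^5p^{5/4}.
\end{align*}
Using $p\lesssim\Lambda^{46/45}$, these give respectively
\[
M\gtrapprox\Lambda^{268/90},\qquad M\gtrapprox\Lambda^{227/90},\qquad M\gtrapprox\Lambda^{229/90}.
\]
Each of them implies \eqref{eq:main}, which is now proved in all cases.

It remains to sum over levels. Estimate \eqref{eq:main} is equivalent to $M\lessapprox\lambda^{-454/137}$. The set $\{\lambda<|Ef|\le2\lambda\}$ is a union of $O(\log p)$ regular sets, so
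\[
|\{\lambda<|Ef|\le2\lambda\}|\lessapprox\lambda^{-454/137}.
\]
For $\lambda\le p^{-1/2}$ the implicit power of $\log p$ is bounded by a power of $\log(1/\lambda)$. For $p^{-1/2}\le\lambda\le1$, estimate \eqref{eq:level} gives the better bound $O(\lambda^{-3})$. Summing over $\lambda=2^{-j}$, we find that for $r>\frac{454}{137}$,
\[
\|Ef\|_r^r\lesssim_r\sum_{j\ge0}(1+j)^C\,2^{-j(r-454/137)}\lesssim_r1.
\]
This proves Theorem \ref{thm:prime}.

\section{The remaining gap}

Apart from its endpoint, the conjecture of Mockenhaupt and Tao amounts to the bound $\Lambda\lesssim_\varepsilon M^{1/3+\varepsilon}$ in place of \eqref{eq:main}. We have not been able to prove this. Our argument is critical at $\Lambda=p^{45/46}$ and $M=p^{227/92}$, and we do not expect the resulting exponent to be the limit of the method.

There is, however, a limit to what better bounds for $\Hcal$ can give. Suppose that every slice had $\Hcal(G_z)\lessapprox m^3+p^{-3}m^6$, as a random set does. Proposition \ref{prop:rect} would then give $\Rcal(G_z)\lessapprox m^{11/4}p^{-3/4}$ in the critical range. Inserting this in \eqref{eq:slice2} leads only to $r>\frac{36}{11}=3.2727\ldots$.

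\section*{Statement on AI usage}

The arguments and the text of this paper were produced by an AI system. The proofs have not been refereed or formally verified.

\end{document}
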